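# Nonlinear ultrafast spin drag and universal recoil in quantum mixtures with contact interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short pulse applied to one component of a mixture sets the other in motion. For momentum independent interactions the crossed f-sum rule vanishes and leaves this early motion undetermined. We determine it for three-dimensional zero-range interactions, for pulses of general shape and to all orders in their strength. Starting from the many-body Schrödinger equation, we prove that the dragged current is Tan's contact density times a universal functional of the pulse. For a sudden kick the functional is found in closed form. The dragged momentum first grows as $\sqrt t$ and then saturates at $\hbar C/6$, where $C$ is the contact, independently of the strength of the kick. The result applies to the spin-1/2 Fermi gas, to the Fermi polaron, and to mixtures of any masses and statistics with a three-body core.

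## I. Introduction and general formalism

Spin drag is the motion induced in one component of a mixture by a force acting only on the other. Carlini and Stringari [1] (see also [2]) proposed to probe it with the perturbation

$$H_{\rm pert}=-\lambda(t)\sum_{i=1}^{N_1}f(\mathbf x_i),\tag{1}$$

which acts on component 1. For a weak step they showed that the earliest, *ultrafast*, displacement of component 2 is of order $t^2$ and is fixed by the crossed f-sum rule. Without coherent coupling this sum rule is zero for momentum independent interactions. It then gives no information on the leading drag.

In linear response the missing information is contained in the tail $\sigma_s(\omega)\simeq\mathcal C/[3\pi(m\omega)^{3/2}]$ of the spin conductivity [3,4,5], where $\mathcal C$ is Tan's contact density [6]. Beyond linear response, two-body arguments have been used for the early dynamics following a change of the interaction [7,8]. The scattering of an injected fast atom has been studied in [9], and the kicked polaron has been solved in an integrable one-dimensional model [10]. To our knowledge, no nonlinear drag law is known for a strongly interacting three-dimensional mixture.

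Here we derive such a law. In its simplest form it states that, when component 1 suddenly receives a velocity $v$, component 2 acquires at short times the momentum

$$\delta P_2=\hbar C\,\mathcal G\!\left(\frac{\mu v^2t}{2\hbar}\right),\qquad \mathcal G(\infty)=\frac16 .\tag{2}$$

Here $\mu$ is the reduced mass, and $\mathcal G$ is given in Eq. (24).

**The mixture.** There are $N_1$ atoms of mass $m_1$ at $\mathbf x_i$ and $N_2$ atoms of mass $m_2$ at $\mathbf y_j$, with $M=m_1+m_2$. We set $\hbar=1$, and also $2\mu=1$ except in formulas that display $\mu$. In mass-weighted coordinates $X$ the kinetic energy is $-\nabla^2$. Each pair $\alpha=(i,j)$ defines a plane $\Sigma_\alpha$ on which $\mathbf r_\alpha=\mathbf x_i-\mathbf y_j$ vanishes, and $X$ splits orthogonally into $\mathbf r_\alpha$ and $Y\in\Sigma_\alpha$. For interspecies scattering length $a$ the energy is

$$Q[\Psi]=\lim_{\epsilon\to0}\Big\{\int_{{\rm all}\ r_\alpha>\epsilon}\big(|\nabla\Psi|^2+W|\Psi|^2\big)-\Big(\frac1\epsilon+\frac1a\Big)\sum_\alpha\oint_{r_\alpha=\epsilon}|\Psi|^2\Big\}.\tag{3}$$

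The potential $W$ contains traps and finite-range intraspecies forces. It is exchange symmetric, locally bounded and bounded below.

The form (3) is first defined on the set $\mathcal D_0$ of properly symmetrized finite sums of terms $\varphi+\varphi'/r_\alpha$. Here $\varphi,\varphi'$ are smooth, with compact supports meeting no plane other than $\Sigma_\alpha$. When $Q$ is bounded below, its closure defines the Hamiltonian, which is the Friedrichs extension of $-\nabla^2+W$ with the Bethe–Peierls condition. We consider three cases.

- (a) Two species of fermions with equal masses and any $N_1,N_2,a$. A lower bound on the zero-range energy is proved in the recent preprint [11].
- (b) One impurity in a gas of fermions. A lower bound is proved in [12] for impurity-to-fermion mass ratios above $1.76$, and down to $0.36$ by numerical evaluation of the criterion given there.
- (c) Any masses, statistics and atom numbers, with a three-body hard core that forbids two pairs sharing an atom from both having $r_\alpha\le R_0$.

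Let $g(r)=1/4\pi r$. The Appendix shows that in these cases every state of finite energy has amplitudes $\xi_\alpha\in L^2(\Sigma_\alpha)$ such that

$$\int_{r_\alpha<\epsilon}|\Psi-\xi_\alpha(Y)g(r_\alpha)|^2\,dX=o(\epsilon).\tag{4}$$

The contact is $C=\sum_\alpha\|\xi_\alpha\|^2$, and $\mathcal C(\mathbf R)$ is its distribution over the position $\mathbf R$ of the pair. Stability and Eq. (4) are the only features of cases (a)–(c) that we use.

**The drag functional.** For functions $u(\boldsymbol\rho)$ on $\mathbb R^3$, let $D=\nabla+\hat{\boldsymbol\rho}/\rho$ and

$$Q_2[u]=\|Du\|^2,\qquad \mathbf p[u',u]=\frac{\langle u',Du\rangle-\langle Du',u\rangle}{2i}.$$

These are the energy and momentum of a pair at unitarity [13]. As for all forms below, one argument denotes the diagonal value. In the frame that follows an applied relative impulse $\kappa(\tau)\hat{\mathbf z}$, a pair prepared in the zero-energy state $g$ obeys

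$$i\partial_\tau u=(Q_2+2\kappa p_z)u,\qquad u(0)=g.\tag{5}$$

This is a moving point interaction [14]. We define the momentum that it loses by

$$G[\kappa](\tau)=-2\,{\rm Re}\,p_z[g,u-g]-p_z[u-g].\tag{6}$$

Although $g$ is not normalizable, $p_z[g,\cdot]$ is a well-defined functional, because $\nabla g$ is square integrable at infinity.

**General result.** Let $f$ and $h$ be smooth, with bounded derivatives of all positive orders. The observable is the flow $I_h=\int\nabla h\cdot\mathbf j_2$, the time derivative of $\langle\sum_jh(\mathbf y_j)\rangle$. The perturbation gives a pair at $\mathbf R$ the relative impulse

$$\frac{m_2}{M}\nabla f(\mathbf R)\int_0^t\lambda\,dt'=\frac s\ell\,k(t/\ell^2)\,\nabla f(\mathbf R).$$

This defines the duration $\ell^2$, strength $s>0$ and shape $k$ of the pulse. We take $k$ to be any piecewise smooth function. Its jumps are kicks.

> **Theorem.** Fix a state $\Psi$ of finite energy, and let $\ell\to0$ and $s\to s_*<\infty$. If $s_*=0$, assume that $\Psi$ is an eigenstate. Then, for every $\tau>0$,
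> $$\frac{I_h(\ell^2\tau)-I_h(0)}{s}\longrightarrow\frac1{m_2}\int d\mathbf R\;\mathcal C(\mathbf R)\,\nabla h\cdot\hat{\mathbf n}\;\frac{G\big[s_*|\nabla f|\,k\big](\tau)}{s_*},\tag{7}$$
> where $\hat{\mathbf n}=\nabla f/|\nabla f|$. For $s_*=0$ the last quotient denotes the term of $G$ linear in the drive.

Thus the induced momentum density is $m_2\,\delta\mathbf j_2=\mathcal C\,G\,\hat{\mathbf n}$. For $s_*>0$ the state need not be stationary. It may also be mixed, since the proof is unchanged if $\Psi$ carries an auxiliary label.

## II. Reduction to a single pair

We add a constant to $W$ so that $W\ge0$ and $Q\ge0$, and we use the norm $\|\Phi\|_\ell^2=\|\Phi\|^2+\ell^2Q[\Phi]$.

**Basic identities.** For functions supported where only $\Sigma_\alpha$ is present, with $D=\nabla+\hat{\mathbf r}_\alpha/r_\alpha$,

$$Q[\Phi]=\|D\Phi\|^2+\langle\Phi,W\Phi\rangle-\frac{\|\xi_\alpha\|^2}{4\pi a},\qquad \|\xi_\alpha\|^2\le8\pi\|\Phi\|\,\|D\Phi\|.\tag{8}$$

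The inequality follows by integrating $\partial_r|r\Phi|^2$ along rays.

Let $P_e[\Phi]={\rm Im}\int\Phi^*e\cdot\nabla\Phi$. For smooth, real, exchange symmetric $\theta$ with bounded gradient, Eq. (3) gives

$$Q[e^{i\theta}\Phi]=Q[\Phi]+2P_{\nabla\theta}[\Phi]+\|\Phi\nabla\theta\|^2,\qquad Q[\theta\Phi]={\rm Re}\,Q[\theta^2\Phi,\Phi]+\|\Phi\nabla\theta\|^2,\tag{9}$$

where $|\theta|\le1$ in the second identity. The first is nonnegative for every multiple of $\theta$. The second can be summed over $\theta/2$ and $(1-\theta^2/4)^{1/2}$. For gradient fields $e$ these observations yield

$$|P_e[\Phi]|\le\|e\|_\infty\|\Phi\|\,Q[\Phi]^{1/2},\qquad Q[\theta\Phi]\le4Q[\Phi]+2\|\Phi\nabla\theta\|^2.\tag{10}$$

Equations (9) and (10) therefore extend from $\mathcal D_0$ to all states of finite energy. In particular, $\ell P_e$ is bounded in the norm $\|\cdot\|_\ell$, uniformly in $\ell$.

**Accelerated frame.** Put $\phi=(M/m_2)\sum_if(\mathbf x_i)$, $e=\nabla\phi$ and $e'=\nabla\sum_jh(\mathbf y_j)$, so that $I_h=2P_{e'}$. On $\Sigma_\alpha$ the components of these fields along $\mathbf r_\alpha$ are

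$$e^\perp=\nabla f(\mathbf R),\qquad 2e'^\perp=-\nabla h(\mathbf R)/m_2.\tag{11}$$

Write the evolving state as $e^{i\Theta}\Phi$, with

$$\Theta=\frac s\ell k\phi-s^2|e|^2\int_0^\tau k^2-E\ell^2\tau .$$

Here $E$ is the eigenvalue if $s_*=0$, and $E=0$ otherwise. The phase does not depend on the $\mathbf y_j$, so it leaves $I_h$ unchanged. By (9),

$$i\partial_\tau\Phi=\mathcal L\Phi,\qquad \mathcal L=\ell^2(Q-E)+2sk\,\ell P_e+s^2\ell B.$$

The form $B$ collects the terms containing $\nabla|e|^2$. Both $B$ and its $\tau$ derivative are uniformly bounded in $\|\cdot\|_\ell$. Evolution equations of this type, with a fixed form domain and smooth time dependence, have unique solutions in that domain [15].

Setting $\Phi=\Psi+s\sqrt\ell\,\chi$ gives

$$i\partial_\tau\chi=\mathcal L\chi+S,\qquad \chi(0)=0,\qquad S=2k\sqrt\ell\,P_e\Psi+O(\sqrt\ell).\tag{12}$$

The error is measured in the norm dual to $\|\cdot\|_\ell$. It includes $s^{-1}\ell^{3/2}(Q-E)\Psi$, which vanishes for an eigenstate and is $O(\sqrt\ell)$ when $s_*>0$. The left side of (7) is exactly

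$$4\,{\rm Re}\,\sqrt\ell\,P_{e'}[\Psi,\chi]+2s\,\ell P_{e'}[\chi].\tag{13}$$

**The limiting problem.** Consider families $U_\alpha(\boldsymbol\rho,Y)$ with norm $\|U\|_1^2=\|U\|^2+Q_2[U]$, where integration over $Y$ and summation over $\alpha$ are understood. Let $p_e=e^\perp(Y)\cdot\mathbf p$, and let $V$ solve

$$i\partial_\tau V=(Q_2+2s_*k\,p_e)V+2k\,p_e(\xi g),\qquad V(0)=0.\tag{14}$$

At each $Y$ this is Eq. (5) along $\hat{\mathbf n}$, with $s_*V=\xi(u-g)$. By (6) and (11), the right side of (7) equals

$$4\,{\rm Re}\,p_{e'}[\xi g,V]+2s_*p_{e'}[V].\tag{15}$$

We show in four steps that (13) converges to (15).

**Step 1: embedding of isolated pairs.** Let $\Pi_n$ cut off and mollify in $Y$, preserving exchange symmetry, with $\Pi_n\to1$ strongly. We choose it so that its output is supported in compact sets $\omega_\alpha\subset\Sigma_\alpha$ that avoid the other planes and any hard core.

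Choose a radial cutoff $\zeta$, equal to one near the origin, so narrow that the tubes ${\rm supp}\,\zeta\times\omega_\alpha$ are disjoint and also avoid these sets. Define

$$JU=\ell^{-3/2}\sum_\alpha\zeta(r_\alpha)\,U_\alpha(\mathbf r_\alpha/\ell,Y),\qquad (J^*\Phi)_\alpha=\ell^{3/2}\zeta(\ell\rho)\,\Phi(\ell\boldsymbol\rho,Y)\quad(Y\in\omega_\alpha).$$

From now on $o(1)$ denotes a quantity that vanishes when first $\ell\to0$ and then $n\to\infty$, uniformly on bounded intervals of $\tau$. Constants $c$ are independent of $n$ once $\ell$ is small enough.

For $U$ in the range of $\Pi_n$ we claim

$$\begin{aligned}\|J^*\Phi\|_1&\le c\|\Phi\|_\ell,\\ \ell^2Q[\Phi,JU]&=Q_2[J^*\Phi,U]+o(1)\|\Phi\|_\ell,\\ \ell P_e[\Phi,JU]&=p_e[J^*\Phi,U]+o(1)\|\Phi\|_\ell,\end{aligned}\tag{16}$$

and likewise for $e'$.

To prove the first line, apply (10) and (8) with a fixed $\theta$ that equals one on the tubes and is supported in slightly larger ones. This gives $\ell\|D\Phi\|\le c\|\Phi\|_\ell$ on the tubes.

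For the other lines use the local form (8). Derivatives of $U$ with respect to $\boldsymbol\rho$ carry a factor $1/\ell$ and reproduce $Q_2$ and $p_e$. The terms involving $W$, $1/a$, $\nabla\zeta$ or derivatives along $Y$ are $O(\ell)\|\Phi\|_\ell$. In $P_e$ the derivatives along $Y$ are first moved onto $U$ and $e$ by integration by parts. Finally, replacing $e^\perp(\ell\boldsymbol\rho,Y)$ by $e^\perp(0,Y)$ costs $o(1)$ by dominated convergence.

We also have $J^*JU\to U$ in $\|\cdot\|_1$, and hence $\|JU\|_\ell\to\|U\|_1$.

**Step 2: only the contact feeds the source.** We prove, for $e$ and for $e'$, that

$$\sqrt\ell\,P_e[\Phi,\Psi]=p_e[J^*\Phi,\xi g]+o(1)\|\Phi\|_\ell .\tag{17}$$

Let $\vartheta$ be a radial cutoff supported in the unit ball and equal to one near the origin. Fix $L\ge1$ and put

$$\theta=1-\prod_\alpha\big[1-\vartheta(r_\alpha/L\ell)\big],\qquad g_L=\vartheta(\rho/L)\,g .$$

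Since $Dg=0$, we have $Q_2[g_L]=\gamma/L$ with $\gamma=\|g\nabla\vartheta\|^2$.

Equation (4) gives $\ell\|\Psi\nabla\theta\|^2\to C\gamma/L$. Regions where two cutoffs overlap do not contribute: they have probability $o(\ell)$, because $|\xi_\alpha|^2$ gives vanishing weight to a shrinking neighborhood of $\Sigma_\alpha\cap\Sigma_\beta$. By (10) and Cauchy–Schwarz, $Q[\theta^2\Psi,\Psi]=O(\ell^{-1/2})$. Equation (9), applied to $\theta$ and to $1-\theta$, then gives

$$\ell Q[\theta\Psi]\to C\gamma/L,\qquad \ell Q[(1-\theta)\Psi]\to C\gamma/L .$$

Consider first the inner part $\Psi_{\rm in}=\ell^{-1/2}\theta\Psi$. By (4) and the limit just found, $\|\Psi_{\rm in}\|_\ell\to\|\xi g_L\|_1$. Moreover, $J^*\Psi_{\rm in}$ converges in $L^2$ to $\xi g_L$ restricted to the $\omega_\alpha$. It is bounded in $\|\cdot\|_1$, so it also converges weakly in that norm. Expanding the square and using (16), with $\eta=\Pi_n\xi$, we obtain

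$$\lim_{\ell\to0}\|\Psi_{\rm in}-J(\eta g_L)\|_\ell=\|(\xi-\eta)g_L\|_1 .$$

Hence $\sqrt\ell\,P_e[\Phi,\theta\Psi]=p_e[J^*\Phi,\xi g_L]+o(1)\|\Phi\|_\ell$.

The outer part $(1-\theta)\Psi$ vanishes near every plane, so its energy bounds its ordinary gradient. Integration by parts gives

$$\sqrt\ell\,\big|P_e[\Phi,(1-\theta)\Psi]\big|\le\big(cL^{-1/2}+o(1)\big)\|\Phi\| .$$

The same bound holds for $p_e[J^*\Phi,\xi(g-g_L)]$. Since $L$ is arbitrary, (17) follows.

**Step 3: comparison of the two evolutions.** By (17) at one fixed $n$, the source $S$ is bounded in the dual norm, and so is its derivative between jumps of $k$. Define

$$\mathcal E=\mathcal L[\chi]+2\,{\rm Re}\,S[\chi]+c_0\|\chi\|^2 .$$

For large $c_0$, the quantity $\mathcal E+c$ is comparable to $1+\|\chi\|_\ell^2$. Along (12), $\mathcal E$ changes only through the explicit time dependence of $\mathcal L$ and $S$, and through $|\partial_\tau\|\chi\|^2|\le2|S[\chi]|$. Thus $|\partial_\tau\mathcal E|\le c(1+\|\chi\|^2_\ell)$, and the same bound holds for each jump. Gronwall's inequality gives $\|\chi\|_\ell\le c$.

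Now take $U=\Pi_nV$. The operator $\Pi_n$ commutes with $Q_2$ and $\mathbf p$. Its commutator with the bounded function $e^\perp(Y)$ tends strongly to zero, and the trajectory of $V$ is compact in $\|\cdot\|_1$. Therefore $U$ solves (14) up to an error $o(1)$ in the dual norm.

By (16) and (17), the difference $\delta=\chi-JU$ then obeys

$$i\partial_\tau\delta=\mathcal L\delta+\mathcal R,\qquad \delta(0)=0,\qquad |\mathcal R[\Phi]|\le o(1)\|\Phi\|_\ell .$$

Since $\mathcal L$ is Hermitian, $|\partial_\tau\|\delta\|^2|\le2|\mathcal R[\delta]|$. We conclude that

$$\|\delta\|=o(1),\qquad \|\delta\|_\ell\le c.\tag{18}$$

**Step 4: the flow.** By (18), $J^*\delta$ is small in $L^2$ and bounded in $\|\cdot\|_1$, so it tends weakly to zero in that norm. Hence $J^*\chi$ tends weakly to $V$, and (17) gives $\sqrt\ell\,P_{e'}[\Psi,\chi]\to p_{e'}[\xi g,V]$. Next, by (16),

$$\ell P_{e'}[\chi]=\ell P_{e'}[\delta]+2\,{\rm Re}\,p_{e'}[J^*\delta,U]+p_{e'}[J^*JU,U]+o(1).$$

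The first term is at most $c\|\delta\|\|\delta\|_\ell$ by (10). The second tends to zero and the third tends to $p_{e'}[V]$. Thus (13) converges to (15), which proves the theorem. ∎

## III. Pulses of general shape

Write $u\simeq A(\tau)g$ near the origin. In momentum space Eq. (5) reads

$$i\partial_\tau\hat u=(p^2+2\kappa p_z)\hat u-A .$$

The Bethe–Peierls condition requires the finite part of $\int d\mathbf p\,\hat u$ to vanish. The initial condition $\hat u=1/p^2$ is reproduced by setting $A=1$ and $\kappa=0$ at negative times. Therefore

$$\hat u=i\int_{-\infty}^\tau d\sigma\,A(\sigma)\,e^{-i\Delta(p^2+2\bar\kappa p_z)},\qquad \Delta=\tau-\sigma,\qquad \bar\kappa=\frac1\Delta\int_\sigma^\tau\kappa .$$

The integrals of the exponential against $1$ and $p_z$, with measure $d\mathbf p/(2\pi)^3$, are $(4\pi i\Delta)^{-3/2}e^{i\bar\kappa^2\Delta}$ times $1$ and $-\bar\kappa$. The boundary condition thus becomes the Abel equation

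$$\int_{-\infty}^\tau\frac{d\sigma}{\Delta^{3/2}}\Big[e^{i\bar\kappa^2\Delta}A(\sigma)-A(\tau)\Big]=0.\tag{19}$$

Since $\partial_\tau|\hat u|^2=2\,{\rm Im}(A^*\hat u)$, the drag force is

$$\frac{dG}{d\tau}=-2\,{\rm Im}\Big[A^*\int\frac{d\mathbf p}{(2\pi)^3}\,p_z\hat u\Big].$$

With a symmetric cutoff, the divergent part of the integral is a real multiple of $A$ and drops out. Adding to the finite part the multiple of (19) that replaces $p_z$ by $p_z+\kappa(\tau)$, we find

$$\frac{dG}{d\tau}=\frac1{4\pi^{3/2}}\,{\rm Re}\Big\{e^{i\pi/4}A^*(\tau)\int_{-\infty}^\tau\frac{d\sigma}{\Delta^{3/2}}\,\big[\kappa(\tau)-\bar\kappa\big]\,e^{i\bar\kappa^2\Delta}A(\sigma)\Big\}.\tag{20}$$

Equations (19) and (20) determine the drag to all orders in the drive and contain no parameter of the gas.

## IV. Weak perturbations and the step

To first order in $\kappa$ one has $A=1$ and

$$\hat u-\hat g=-2i\,\frac{p_z}{p^2}\int_0^\tau d\sigma\,\kappa(\sigma)\,e^{-ip^2\Delta}.$$

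We insert this in (6) and use $\int d\mathbf p\,(2\pi)^{-3}p^{-2}e^{-ip^2\Delta}=1/(4\pi\sqrt{i\pi\Delta})$. Restoring $\mu$ gives

$$G=\frac1{6\pi^{3/2}\sqrt\mu}\int_0^t\frac{\kappa(t')\,dt'}{\sqrt{t-t'}} .\tag{21}$$

This is the time-domain form of the known conductivity tail. Indeed, for a weak kick and equal masses $m$, the tail of [3,4] gives the momentum density

$$\frac{m\kappa}{\pi}\int_0^\infty d\omega\,\sigma_s(\omega)(1-\cos\omega t)\simeq\frac{\mathcal C\kappa}{3\pi^{3/2}}\sqrt{\frac{2t}{m}},$$

in agreement with (21).

A step of fixed height $\lambda$, as in [1], corresponds to $s\propto\ell^3$. For an eigenstate, taking $h=f$ and integrating (7) in time gives the displacement per atom

$$\delta\langle F(2)\rangle=\frac{4\lambda\,t^{5/2}}{45\pi^{3/2}N_2M\sqrt\mu}\int d\mathbf R\;\mathcal C\,|\nabla f|^2+o(t^{5/2}).\tag{22}$$

This is the leading ultrafast drag that the vanishing crossed f-sum rule leaves undetermined. A strong step becomes nonlinear when $\kappa(t)^2t/\mu$ is of order one, and is then described by (19) and (20).

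## V. Sudden kick

Let $\kappa>0$ be constant for $\tau>0$, and put $b(\tau)=e^{-i\kappa^2\tau}A(\tau)$. For $\sigma>0$ one has $\bar\kappa=\kappa$. For $\sigma<0$ we substitute $x^2=\tau/\Delta$, so that $\bar\kappa=\kappa x^2$. Equation (19) becomes

$${\rm f.p.}\int_0^\tau\frac{b(\sigma)\,d\sigma}{(\tau-\sigma)^{3/2}}=-\frac2{\sqrt\tau}\int_0^1dx\,e^{-i\kappa^2\tau(1-x^2)},$$

where f.p. denotes Hadamard's finite part. We expand both sides in powers of $\tau$, using

$${\rm f.p.}\int_0^\tau\frac{\sigma^n\,d\sigma}{(\tau-\sigma)^{3/2}}=-\frac{2\sqrt\pi\,n!\,\tau^{n-1/2}}{\Gamma(n+\frac12)},\qquad \int_0^1(1-x^2)^ndx=\frac{\sqrt\pi\,n!}{2\,\Gamma(n+\frac32)} .$$

The solution is

$$b(\tau)=\sum_{n\ge0}\frac{(-i\kappa^2\tau)^n}{n!\,(2n+1)}=\int_0^1dy\,e^{-i\kappa^2\tau y^2}.\tag{23}$$

Only $\sigma<0$ contributes to (20), and there $\kappa-\bar\kappa=\kappa(1-x^2)$. Hence $G=\mathcal G(T)$, with $T=\kappa^2t/2\mu$ and

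$$\boxed{\;\mathcal G(T)=\frac1{2\pi^{3/2}}\int_0^T\frac{dT'}{\sqrt{T'}}\int_0^1\!dx\int_0^1\!dy\,(1-x^2)\cos\!\Big[T'(x^2+y^2-1)+\frac\pi4\Big].\;}\tag{24}$$

To take $T\to\infty$, set $w=x^2+y^2-1$. The integral over $T'$ is bounded by $c|w|^{-1/2}$ uniformly in $T$, and this bound is integrable over the square. The integral converges to $\sqrt{\pi/|w|}$ for $w<0$ and to zero for $w>0$. Dominated convergence gives

$$\mathcal G(\infty)=\frac1{2\pi}\int_0^1dx\,(1-x^2)\int_0^{\sqrt{1-x^2}}\frac{dy}{\sqrt{1-x^2-y^2}}=\frac1{2\pi}\cdot\frac23\cdot\frac\pi2=\frac16 .$$

A Galilean boost of component 1 has $\kappa=\mu v$. Taking $f=h=z$ in the theorem therefore gives

$$\lim_{v\to\infty}\delta P_2\Big(t=\frac{2T}{\mu v^2}\Big)=C\,\mathcal G(T),\qquad \lim_{T\to\infty}C\,\mathcal G(T)=\frac C6,\tag{25}$$

which is the precise meaning of Eq. (2).

Expanding the cosine in (24) gives, for $T\ll1$,

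$$\mathcal G(T)=\frac{\sqrt{2T}}{3\pi^{3/2}}\Big(1+\frac{7T}{45}+\dots\Big).$$

For large $T$ we use

$$\int_0^1e^{iTy^2}dy=\frac12\sqrt{\frac{i\pi}{T}}+\frac{e^{iT}}{2iT}+O(T^{-2}),\qquad \int_0^1(1-x^2)\,e^{iTx^2}dx=\frac12\sqrt{\frac{i\pi}{T}}+O(T^{-3/2}).$$

Inserting these in (24) gives

$$\mathcal G(T)=\frac16-\frac1{8\pi T}+O(T^{-3/2}).\tag{26}$$

These results have a simple interpretation.

- **Origin of the plateau.** The mean number of pairs closer than $1/\kappa$ is about $C/4\pi\kappa$. Each has a probability of order one to scatter, transferring a momentum of order $\kappa$. A harder kick affects fewer pairs but leaves the total recoil unchanged. The sudden approximation therefore fails for the momentum even when it is accurate for the wave function.

- **Kinetic check.** At time $t$ the colliding pairs are those initially separated by $vt$, whose density is $C/(4\pi vt)^2$. Multiplying by the velocity $v$, the unitary cross section $4\pi/\kappa^2$ and the momentum $\kappa$ gives the force $C/4\pi\mu v^2t^2$. This equals the time derivative of the $1/T$ term in (26), multiplied by $C$.

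- **Periodic perturbations.** For $f=\cos qz$ the local impulse is sinusoidal. On the plateau the dragged current is nevertheless the square wave $m_2\,\delta\mathbf j_2=\mathcal C\,\hat{\mathbf n}/6$.

## VI. Unitary Fermi gas and polaron

In the balanced unitary gas at low temperature, $C\approx3(N_1+N_2)k_F$ [16]. The plateau then corresponds to a recoil of about $\hbar k_F$ per atom of the component that was not kicked.

The time window can be estimated as follows; this estimate is not part of the theorem. Collisions between uncorrelated atoms exert a force density $4\pi n_1n_2/\mu$, which adds a relative correction of order $E_Ft$. The plateau should therefore be visible for $2/\mu v^2\ll t\ll1/E_F$, provided that $1/\kappa$ is much smaller than $|a|$ and much larger than the range of the interaction.

For a polaron of energy $E$, the adiabatic relation [6] gives $C=8\pi\mu\,dE/d(-1/a)$. A hard kick on the bath then gives the impurity the momentum

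$$\delta P_2=\frac{4\pi\mu}{3}\,\frac{dE}{d(-1/a)} .$$

For a universal dimer, $C=8\pi/a$, and the atom that is not kicked recoils with momentum $4\pi\hbar/3a$. The later, *fast*, drag discussed in [1] measures the polaron effective mass. The ultrafast drag found here measures the slope of its energy.

## VII. Conclusions

For zero-range interactions, the ultrafast drag is given by Eq. (7) for every pulse shape and strength considered, and it depends on the state only through the contact density. Its linear limit agrees with the known conductivity tail. The nonlinear law (19)–(20), the closed form (24) and the recoil $\hbar C/6$ go beyond linear response, and their many-body validity is established directly from the Schrödinger equation.

The theorem holds for arbitrary fixed atom numbers. We have not proved a rate of convergence or uniformity in the thermodynamic limit, and the plateau is the iterated limit (25).

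## Appendix: Finite energy implies Eq. (4)

**Cases (a) and (b).** Since $W\ge0$, it is enough to bound the amplitudes by the energy at $W=0$. References [11,12] use the Skornyakov–Ter-Martirosyan form. Its domain consists of the functions

$$\Psi=\varphi+\sum_\alpha K_\alpha\xi_\alpha,\qquad K_\alpha\xi=(\nu-\nabla^2)^{-1}(\xi\,\delta_{\Sigma_\alpha}),$$

with $\varphi\in H^1$, $\xi_\alpha\in H^{1/2}$ and any $\nu>0$. On this domain

$$Q[\Psi]+\nu\|\Psi\|^2=\|\nabla\varphi\|^2+\nu\|\varphi\|^2+\langle\xi,\Gamma_\nu\xi\rangle-\frac{\|\xi\|^2}{4\pi a},$$

where $\Gamma_\nu$ does not depend on $a$. This agrees with (3) on $\mathcal D_0$, because both forms reduce to $\langle\Psi,-\nabla^2\Psi\rangle$ on functions obeying the Bethe–Peierls condition, and these are dense near each isolated plane. The cited result is that the form is bounded below for every $a$.

Apply that bound with $1/4\pi a$ increased by one, taking $\nu$ large and $\varphi=0$. The terms containing $\xi$ are then seen to be at least $\|\xi\|^2$. Hence, for all $\Psi$ in the domain,

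$$\|\nabla\varphi\|^2+\nu\|\varphi\|^2+\|\xi\|^2\le Q[\Psi]+\nu\|\Psi\|^2 .$$

Every state of finite energy therefore has the above decomposition, with $\varphi\in H^1$ and $\xi_\alpha\in L^2$.

The diagonal term is

$$K_\alpha\xi_\alpha=g(r_\alpha)\exp\Big(-r_\alpha\sqrt{\nu-\nabla_Y^2}\Big)\xi_\alpha ,$$

and it satisfies (4) by strong continuity of the exponential. For $\beta\ne\alpha$ the same formula gives

$$\big\langle K_\beta\xi_\beta,\sqrt{-\nabla_Y^2}\,K_\beta\xi_\beta\big\rangle\le\|\xi_\beta\|^2/8\pi ,$$

where $Y\in\Sigma_\beta$. Apply Kato's inequality $1/r\le(\pi/2)|\mathbf p|$ in the coordinate of an atom that belongs to $\alpha$ but not to $\beta$. It gives $\int|K_\beta\xi_\beta|^2/r_\alpha<\infty$, and the same holds for $\varphi$. These terms thus contribute $o(\epsilon)$ to (4).

**Case (c).** Let $w(r)>0$ be smooth for $r>0$, proportional to $1/r-1/a$ near the origin, and equal to one for $r\ge R_0$. Put $\Xi=\prod_\alpha w(r_\alpha)$.

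Outside the hard core, two factors sharing an atom are never both nonconstant, and factors without a common atom have orthogonal gradients. Integration by parts in (3) gives

$$Q[\Psi]=\int\Xi^2\,|\nabla(\Psi/\Xi)|^2+\int\Big(W-\sum_\alpha\frac{\nabla^2w}{w}(r_\alpha)\Big)|\Psi|^2 .$$

The ratio $\nabla^2w/w$ is bounded, so $Q$ is bounded below. Add a constant to $W$ so that $Q\ge0$.

For $r_\alpha<R_0$ the other factors of $\Xi$ do not depend on $\mathbf r_\alpha$ at fixed $Y$. The first integral therefore controls the $H^1$ norm of $r_\alpha\Psi$ along radial rays near $\Sigma_\alpha$. The one-dimensional trace inequality, together with $|F(r)-F(0)|^2\le r\int_0^r|F'|^2$, yields

$$\|\xi_\alpha\|^2+\epsilon^{-2}\int_{r_\alpha<\epsilon}|\Psi-\xi_\alpha g|^2\le c\,\big(Q[\Psi]+\|\Psi\|^2\big).$$

This bound extends to the closure of $\mathcal D_0$ and implies (4).

## References

1. F. Carlini and S. Stringari, arXiv:2103.00918.
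2. D. Romito, C. Lobo and A. Recati, arXiv:2002.03955.
3. J. Hofmann, Phys. Rev. A **84**, 043603 (2011).
4. T. Enss and R. Haussmann, Phys. Rev. Lett. **109**, 195303 (2012).
5. Y. Sekino, H. Tajima and S. Uchino, arXiv:2103.02418; Phys. Rev. Research **5**, 023058 (2023).
6. S. Tan, Ann. Phys. **323**, 2952 and 2971 (2008).
7. R. Qi, Z. Shi and H. Zhai, arXiv:2102.07051.
8. T. Enss, N. Cuadra Braatz and G. Gori, arXiv:2203.06098; U. Sharell and T. Enss, arXiv:2605.28606.
9. Y. Nishida, Phys. Rev. A **85**, 053643 (2012).
10. O. Gamayun and O. Lychkovskiy, arXiv:2404.02099.
11. Y. Goto, arXiv:2612.22150.
12. T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017).
13. S. Albeverio, R. Høegh-Krohn and L. Streit, J. Math. Phys. **18**, 907 (1977).
14. G. F. Dell'Antonio, R. Figari and A. Teta, arXiv:math-ph/9908009; A. Posilicano, arXiv:math-ph/0602005.
15. J. Kisyński, Studia Math. **23**, 285 (1964).
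16. C. Carcy *et al.*, Phys. Rev. Lett. **122**, 203401 (2019); B. Mukherjee *et al.*, Phys. Rev. Lett. **122**, 203402 (2019).
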